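\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[C*-algebras of groups acting on trees]{Purely infinite simple reduced C*-algebras of locally compact groups acting on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a locally compact group acting properly on a tree of bounded degree. We prove that if $G$ acts freely on its Furstenberg boundary, then $C^*_r(G)$ is simple. It is then purely infinite if $G$ is not unimodular, and it has stable rank one and strict comparison otherwise. Freeness of the boundary action is in fact equivalent to simplicity of the reduced crossed products of all minimal actions of $G$. The main tool is a version, for the representations of the vertex and edge stabilizers, of an argument of Dykema and Ara on free products.
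\end{abstract}
\maketitle

\section{Introduction}

A locally compact group $G$ is called \emph{C*-simple} if its reduced C*-algebra $C^*_r(G)$ is simple. The first non-trivial examples were the free groups \cite{Powers}. For discrete groups the property is now well understood. It holds if and only if $G$ acts freely on its Furstenberg boundary $\partial_FG$, and if and only if all minimal actions of $G$ have simple reduced crossed products \cite{KK,BKKO}. De la Harpe \cite{dlH} asked about non-discrete groups. A C*-simple group must be totally disconnected \cite{Raum}, and non-discrete examples were constructed by Suzuki \cite{Suzuki}. Caprace, Le Boudec and Matte Bon \cite[Section 1]{CLM} single out as an important open problem whether the boundary characterization remains valid for non-discrete groups.

\medskip

Groups acting on trees are the basic test case. They were first studied from this point of view by Raum \cite{Raum}, but the proof of the simplicity theorem of that paper contained an error (see its erratum). Mukohara \cite{Mukohara} then proved C*-simplicity for completions of generalized Baumslag--Solitar groups. The arguments of \cite{Suzuki} and \cite{Mukohara} rely on compact open subgroups $K$ with large normalizers, which provide unitaries in the corners $p_KC^*_r(G)p_K$. Here $p_K$ is the projection given by averaging over $K$. Assuming only that the boundary action is free, Arimoto \cite{Arimoto} proved that $C(\partial_FG)\rtimes_rG$ is simple. The usual passage from there to $C^*_r(G)$ is not available, because $C^*_r(G)$ has no unit and averages of conjugates of $p_K$ may tend to zero.

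In this paper we show that freeness does imply C*-simplicity for groups acting on trees, with no hypothesis on normalizers, and we determine when the algebra is purely infinite. We use the following terminology.

\begin{definition}\label{def:treegroup}
Let $T$ be a tree of bounded degree with at least three ends. A \emph{tree group} on $T$ is a closed subgroup $G$ of $\Aut(T)$ which leaves no proper subtree invariant and fixes no end. An end $\xi\in\partial T$ is \emph{free} if its stabilizer $G_\xi$ is trivial.
\end{definition}

\begin{theorem}\label{thm:main}
Let $G$ be a tree group on $T$. The following are equivalent:
\begin{enumerate}
\item[(i)] $G$ acts freely on $\partial_FG$.
\item[(ii)] $T$ has a free end.
\item[(iii)] $B\rtimes_rG$ is simple for every continuous action of $G$ on a unital C*-algebra $B$ without non-trivial invariant closed ideals.
\item[(iv)] $C(\partial T)\rtimes_rG$ is simple.
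\end{enumerate}
If these conditions hold, then $C^*_r(G)$ is simple, and we have the following dichotomy.
\begin{enumerate}
\item[(a)] If $G$ is not unimodular, then $C^*_r(G)$ is purely infinite.
\item[(b)] If $G$ is unimodular, then $C^*_r(G)$ has stable rank one, and for every compact open subgroup $K$ the corner $p_KC^*_r(G)p_K$ has a unique tracial state and strict comparison.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:proper}
Let $G$ be a non-trivial locally compact group acting continuously and properly on a tree of bounded degree. If $G$ acts freely on $\partial_FG$, then $G$ is C*-simple, and {\rm (a)} and {\rm (b)} hold.
\end{corollary}

The theorem applies to every tree group in which some non-trivial element has an open centralizer (Proposition \ref{prop:QZ}). For instance, if $2\le m<n$, the completion of the Baumslag--Solitar group $BS(m,n)$ has a purely infinite simple reduced C*-algebra. This cannot happen for a discrete group, although other representations of discrete groups do generate such algebras \cite{FG}. We do not know of an earlier proof of pure infiniteness for a reduced group C*-algebra. For discrete groups, (b) follows from work of Ozawa \cite{Ozawa}. The opposite extreme, where a tree group is of type I, is the subject of \cite{HM}.

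We should say what is not proved here. We do not treat the problem of \cite{CLM} for arbitrary locally compact groups. Also, our converse deduces (i) from (iii) or (iv), and we do not know whether simplicity of $C^*_r(G)$ alone implies (i) for all tree groups.

\medskip

The method comes from Ara's work \cite{Ara} on reduced C*-algebras of one-relator separated graphs, which builds on a theorem of Dykema \cite{Dykema}. Those algebras are amalgamated free products of two finite-dimensional algebras. The matrix units of the two factors scale a faithful state, and when the two scales differ, they can be combined with elements of the centralizer into a proper isometry which forces pure infiniteness. A tree group has a similar structure. The C*-algebras of its vertex and edge stabilizers are direct sums of matrix algebras, and the modular function measures the difference of scales.

The new difficulty is that there are infinitely many matrix summands, so that the estimates must be uniform. We obtain uniformity by following an irreducible representation along the tree up to the first vertex where induction makes it reducible. At that vertex each summand carries a definite proportion of the dimension. This gives uniformly bounded substitutes for the mean-zero unitaries of Avitzour \cite{Avitzour}. The norm estimates that we apply to them are of the kind used in \cite{Powers} and \cite{Ozawa}.

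\medskip

The paper is organized as follows. Section \ref{sect:prelim} contains preliminaries. In Section \ref{sect:criterion} we prove an abstract criterion for simplicity and pure infiniteness, and in Section \ref{sect:pi} we verify it for tree groups with a free end. Section \ref{sect:unimodular} deals with unimodular groups and completes the proof of Theorem \ref{thm:main}. Section \ref{sect:remarks} discusses the existence of free ends and gives examples.

\section{Preliminaries}\label{sect:prelim}

Throughout, $G$ is a tree group on $T$, and $d$ is a bound for the degrees of $T$. Passing to the barycentric subdivision, we assume that $G$ inverts no edge, so that every compact subgroup fixes a vertex. The group $G$ is second countable and non-compact, and its compact open subgroups form a basis at $1$. We fix a left Haar measure $\mu$, with $\mu(Zg)=\Delta(g)\mu(Z)$. Integrals over compact groups are taken with respect to their Haar probability measures.

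Edges are oriented. An edge $e$ goes from $e^-$ to $e^+$, and $\bar e$ is the opposite edge. Its stabilizer $G_e=G_{\bar e}$ is compact and open, and has index at most $d$ in $G_{e^\pm}$. The \emph{half-tree} $W_e$ is the set of vertices which are closer to $e^+$ than to $e^-$. Thus $W_{\bar e}$ is the complement of $W_e$, and $W_f\subseteq W_e$ if and only if some geodesic path has first edge $e$ and last edge $f$. We use the following standard facts, see \cite{Tits,HP,Nebbia}.
\begin{enumerate}
\item[(T1)] A non-trivial normal subgroup of $G$ leaves no proper subtree invariant and fixes no end, and every half-tree contains the axis of one of its hyperbolic elements.
\item[(T2)] Given half-trees $W,W'$, there is $g\in G$ with $gW'\subseteq W$. The action of $G$ on $\partial T$ is faithful, minimal and strongly proximal.
\item[(T3)] The stabilizer of every end is amenable.
\end{enumerate}

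A compact $G$-space is a \emph{$G$-boundary} if it is minimal and strongly proximal, and $\partial_FG$ is the universal one. A closed subgroup is \emph{confined} if the trivial subgroup is not in the Chabauty closure of its conjugacy class. This holds whenever a compact subset of $G\setminus\{1\}$ meets all its conjugates.

\begin{theorem}\label{thm:CLM} \cite[Theorem 1.2]{CLM}
A locally compact group acts freely on its Furstenberg boundary if and only if it has a boundary in which the points with trivial stabilizer are dense. In that case no amenable closed subgroup is confined.
\end{theorem}

For a compact set $Z\subseteq G$, put $F(Z)=\{\eta\in\partial T\mid G_\eta\cap Z\ne\emptyset\}$. This is a closed set.

\begin{lemma}\label{lem:Baire}
If there is no free end, then there are a compact open subgroup $U$ and an element $s\notin U$ such that $F(sU)$ contains a non-empty clopen set.
\end{lemma}

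\begin{proof}
Countably many cosets $sU$ with $s\notin U$ cover $G\setminus\{1\}$. The corresponding sets $F(sU)$ cover $\partial T$, and Baire's Theorem applies.
\end{proof}

Let $\theta$ be a continuous action of $G$ on a unital C*-algebra $B\subseteq\mathbb B(H_0)$. We represent $B\rtimes_rG$ faithfully on $\calH=L^2(G,H_0)$ by
$$(b\psi)(x)=\theta_{x^{-1}}(b)\psi(x),\qquad (\lambda(g)\psi)(x)=\psi(g^{-1}x).$$
It contains $A:=C^*_r(G)$. The projections $p_K=\int_K\lambda(k)\,dk\in A$, where $K$ runs over the compact open subgroups, form an approximate unit of $B\rtimes_rG$. Set
$$D_K=p_K(B\rtimes_rG)p_K,\qquad A_K=p_KAp_K,$$
and let $\calD_K$ be the dense subspace of $D_K$ spanned by the elements $p_Kb\lambda(g)p_K$. When $B=\C$, it is a $*$-algebra, the Hecke algebra of $(G,K)$.

For a non-empty compact open set $Z\subseteq G$, define an isometry $V_Z\colon H_0\to\calH$ by $V_Z\zeta=\mu(Z)^{-1/2}1_Z\zeta$. The range of $p_K$ is the orthogonal sum of the ranges of the $V_{Kx}$, for $Kx\in K\backslash G$. Put $E_K(a)=V_K^*aV_K$ for $a\in D_K$.

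\begin{lemma}\label{lem:E}
$E_K$ is a faithful unital completely positive map from $D_K$ to the fixed point algebra $B^K$, and
$$E_K(p_Kb\lambda(g)p_K)=1_K(g)\int_K\theta_k(b)\,dk,\qquad V_{Kx}^*aV_{Kx}=\theta_{x^{-1}}(E_K(a)).$$
\end{lemma}

\begin{proof}
The set $gKx\cap Kx$ is $Kx$ if $g\in K$, and is empty otherwise. Therefore
$$V_{Kx}^*b\lambda(g)V_{Kx}=1_K(g)\int_K\theta_{x^{-1}k}(b)\,dk,$$
which gives both formulas. If $a\ge0$ and $E_K(a)=0$, then all the diagonal blocks of $a$ vanish, and so $a=0$.
\end{proof}

For $B=\C$ we obtain a faithful state on $A_K$, which we denote by $\phi_K$. It is a multiple of the restriction of the Plancherel weight, so it is a trace when $G$ is unimodular.

\section{A variant of the argument of Dykema and Ara}\label{sect:criterion}

In \cite{Dykema} and \cite{Ara}, pure infiniteness is obtained from an isometry which scales a faithful state by a factor less than one. Here we construct an approximate isometry from elements which scale the state by a very small factor. The following concept takes the place of freeness. We write $P^\perp=1-P$.

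\begin{definition}\label{def:switch}
A \emph{switch} for a projection $P\in\mathbb B(H)$ is a self-adjoint operator $u$ such that
$$P^\perp uP^\perp=0,\qquad P^\perp u^2P^\perp=P^\perp .$$
Equivalently, $u=u^*$ maps $P^\perp H$ isometrically into $PH$.

Let $1\in D\subseteq\mathbb B(H)$ be a C*-algebra, $\calD$ a dense subspace of $D$, and $E\colon D\to D$ a unital completely positive map. We say that $(D,\calD,E)$ has \emph{enough switches} if there is a constant $\kappa$ with the following property. For every finite set $\calF\subseteq\calD$ and every $N\ge1$, there are pairwise orthogonal projections $P_1,\dots,P_N\in\mathbb B(H)$, commuting with $E(D)$, such that
\begin{enumerate}
\item $PaP=E(a)P$ for all $a\in\calF$, where $P=\sum_iP_i$;
\item each $P_i$ has a switch $u_i\in D$ with $\|u_i\|\le\kappa$.
\end{enumerate}
\end{definition}

The projections $P_i$ need not belong to $D$. It is essential that $\kappa$ does not depend on $\calF$ or $N$.

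\begin{theorem}\label{thm:criterion}
Assume that $(D,\calD,E)$ has enough switches.
\begin{enumerate}
\item If $a\in D$ is positive and $E(a)$ is invertible, then $a$ generates $D$ as an ideal.
\item Suppose that $E=\phi(\cdot)1$ for a faithful state $\phi$, that $\calD$ is a $*$-algebra, and that for every $\delta>0$ there is $v\in\calD$ with
$$\phi(v)=0,\qquad\phi(v^*v)=1,\qquad\phi(vv^*)\le\delta .$$
Then $D$ is purely infinite and simple.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We may assume that $E(a)\ge1$. Take $a_0\in\calD$ with $\|a-a_0\|<1/4$, and apply Definition \ref{def:switch} to $\{a_0\}$ and $N$. Then $\|P_iaP_i-E(a)P_i\|<1/2$, so that $P_iaP_i\ge\frac12P_i$. Given a unit vector $\zeta$, there is $i$ with $\|P_i\zeta\|\le N^{-1/2}$. For this $i$ we have
\begin{align*}
\|a^{1/2}u_i\zeta\|&\ge\|a^{1/2}u_iP_i^\perp\zeta\|-\|a^{1/2}u_iP_i\zeta\|\\
&\ge 2^{-1/2}(1-1/N)^{1/2}-\kappa\|a\|^{1/2}N^{-1/2}.
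\end{align*}
If $N$ is large, this is at least $1/2$. Hence $\sum_iu_iau_i\ge1/4$.

\smallskip

(2) Let $a$ be a non-zero positive element of $D$, scaled so that $\phi(a)=1$. Let $\epsilon,\delta>0$. Choose $a_0\in\calD$ with $\|a-a_0\|<\epsilon$, choose $v$ as in the statement, and apply Definition \ref{def:switch} to $\{a_0,v,v^*v,vv^*\}$ and $N$. Then $v$ maps $P_iH$ isometrically into $P_i^\perp H$, while $v^*$ maps $P_iH$ into $P_i^\perp H$ with norm at most $\delta^{1/2}$.

Put $w_i=u_ivu_i$. It follows that $w_i$ maps $P_i^\perp H$ isometrically into $P_iH$, and that $\|w_i^*P_i^\perp\|\le\delta^{1/2}$. Define
$$w=N^{-1/2}\sum_iw_i\in D,\qquad \ell=N^{-1/2}\sum_iw_iP_i^\perp\in\mathbb B(H).$$
We have $\ell=P\ell$ and $\ell^*\ell=1-P/N$. Since $\|PaP-P\|\le2\epsilon$, we get
$$\|\ell^*a\ell-1\|\le2\epsilon+1/N.$$
On the other hand,
$$w-\ell=N^{-1/2}\sum_iP_i^\perp w_iP_i+N^{-1/2}\sum_iP_iw_iP_i .$$
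The adjoints of the operators $P_i^\perp w_iP_i$ have orthogonal ranges and norm at most $\delta^{1/2}$, and the second sum is block diagonal. So
$$\|w-\ell\|\le\rho:=\delta^{1/2}+\kappa^2\|v\|N^{-1/2},$$
and consequently
$$\|w^*aw-1\|\le2\epsilon+1/N+\|a\|\rho(2+\rho).$$
This is less than $1$ if we first take $\epsilon$ and $\delta$ small and then take $N$ large. Thus $w^*aw$ is invertible, and $z^*az=1$ for some $z\in D$. Finally $D\ne\C$, because $v$ is not a scalar. Hence $D$ is purely infinite and simple.
\end{proof}

\section{Purely infinite simple reduced group C*-algebras}\label{sect:pi}

Fix a vertex $o$. For a set $Y$ of vertices, let $P_Y$ be the projection on $\calH$ given by multiplication by the characteristic function of $\{x\in G\mid xo\in Y\}$. It commutes with $B$, and
$$\lambda(g)P_Y\lambda(g)^*=P_{gY}.$$
We write $P_e$ for $P_{W_e}$, so that $P_e^\perp=P_{\bar e}$. Matrices over $A$ act between the spaces $\calH\otimes\C^n$, on which we write $P_Y$ also for $P_Y\otimes1$.

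We begin with a way of transporting switches.

\begin{definition}\label{def:link}
A \emph{marked projection} is a pair $(p,Y)$, where $p$ is a projection in a matrix algebra over $A$ which commutes with $P_Y$. A \emph{switch} for $(p,Y)$ is a self-adjoint matrix $u=pup$ over $A$ such that $P_Y^\perp uP_Y^\perp=0$ and $P_Y^\perp u^2P_Y^\perp=P_Y^\perp p$.

A \emph{link} from $(p,Y)$ to $(p',Y')$, of weight $\omega>0$, is a rectangular matrix $S$ over $A$ such that
$$S^*S=p,\quad SS^*\le p',\quad P_{Y'}SP_Y^\perp=0,\quad P_{Y'}SS^*P_{Y'}=\omega P_{Y'}p'.$$
\end{definition}

\begin{lemma}\label{lem:link}
Let $S$ be a link of weight $\omega$ from $(p,Y)$ to $(p',Y')$.
\begin{enumerate}
\item If $S'$ is a link of weight $\omega'$ from $(p',Y')$ to $(p'',Y'')$, then $S'S$ is a link of weight $\omega\omega'$.
\item If $u'$ is a switch for $(p',Y')$, then $u=\omega^{-1/2}S^*u'S$ is a switch for $(p,Y)$, and $\|u\|\le\|u'\|+1$.
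\end{enumerate}
\end{lemma}

\begin{proof}
Write $P,P',P''$ for $P_Y,P_{Y'},P_{Y''}$.

(1) The first two conditions are clear. Since $P''S'=P''S'P'$, we have $P''S'SP^\perp=0$ and
$$P''S'SS^*S'^*P''=P''S'(P'SS^*P')S'^*P''=\omega P''S'S'^*P''=\omega\omega'P''p''.$$

(2) Put $X=u'SP^\perp$. Since $SP^\perp=P'^\perp SP^\perp$, we have $X=P'p'X$ and $X^*X=P^\perp p$. Therefore $P^\perp uP^\perp=\omega^{-1/2}P^\perp S^*P'X=0$, and
$$P^\perp u^2P^\perp=\omega^{-1}X^*P'SS^*P'X=X^*X=P^\perp p .$$
For the norm, write $u'=P'u'+P'^\perp u'P'$, and use $\|P'S\|\le\omega^{1/2}$ and $\|P'^\perp u'\|\le1$.
\end{proof}

For a compact open subgroup $H$ and a finite-dimensional unitary representation $\sigma$ of $H$ on $X_\sigma$, consider the projection
$$p_\sigma=\int_H\lambda(h)\otimes\sigma(h)\,dh\in A\otimes\mathbb B(X_\sigma).$$
If $H=G_e$, then $(p_\sigma,W_e)$ is a marked projection. The irreducible representations of the edge and vertex stabilizers play the part of the source and the sinks of the separated graphs in \cite{Ara}. The next lemma provides the edges. Its constant $\omega$ corresponds to the scales $1/N$ and $1/M$ of that paper.

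\begin{lemma}\label{lem:alpha}
Let $f$ be an edge and $H=G_{f^-}$. Let $\tau$ be an irreducible representation of $H$, let $\sigma$ be an irreducible subrepresentation of $\tau|_{G_f}$, and let $r\colon X_\tau\to X_\sigma$ be the orthogonal projection. Put
$$\alpha=\Big(\frac{\dim\tau}{\dim\sigma}\Big)^{1/2}(1\otimes r)p_\tau,\qquad \omega=\frac{\dim\tau}{[H:G_f]\dim\sigma}.$$
Then
$$\alpha^*\alpha=p_\tau,\qquad\alpha\alpha^*\le p_\sigma,\qquad P_f\alpha\alpha^*P_f=\omega P_fp_\sigma .$$
If $\Ind_{G_f}^H\sigma$ is reducible, then $1/d\le\omega\le1-1/d$.
\end{lemma}

\begin{proof}
The projection $p_\tau$ absorbs the unitaries $\lambda(h)\otimes\tau(h)$, $h\in H$. So in $p_\tau(1\otimes r^*r)p_\tau$ we may replace $r^*r$ by $\int_H\tau(h)r^*r\tau(h)^*dh$, which is the scalar $\dim\sigma/\dim\tau$ by Schur's Lemma. Thus $\alpha^*\alpha=p_\tau$. Since $r$ is $G_f$-equivariant, $p_\sigma\alpha=\alpha$.

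The half-trees of distinct edges starting at $f^-$ are disjoint. Hence $P_f\lambda(h)P_f=0$ for $h\in H\setminus G_f$, and
$$P_f(1\otimes r)p_\tau(1\otimes r^*)P_f=[H:G_f]^{-1}P_fp_\sigma ,$$
which is the third formula.

By Frobenius reciprocity, $\tau$ is a summand of $\Ind_{G_f}^H\sigma$, and $\omega$ is the proportion of the dimension that it carries. Every irreducible summand contains $\sigma$, and so carries a proportion at least $1/[H:G_f]\ge1/d$. This gives the last assertion.
\end{proof}

The following proposition is the main step.

\begin{proposition}\label{prop:types}
Assume that there is a free end, and that $G_f\ne G_{f^+}$ for some edge $f$. Then, for every edge $e$ and every irreducible representation $\sigma$ of $G_e$, the marked projection $(p_\sigma,W_e)$ has a switch of norm at most $\sqrt d+1$.
\end{proposition}

\begin{proof}
Say that $(e,\sigma)$ \emph{splits} if the representation of $G_{e^+}$ induced from $\sigma$ is reducible.

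\medskip

\noindent{\it Claim 1:} If $(e,\sigma)$ splits, then $(p_\sigma,W_e)$ has a switch of norm at most $\sqrt d$.

\medskip

\noindent{\it Proof of Claim 1.} Apply Lemma \ref{lem:alpha} to the edge $\bar e$ and to an irreducible representation of $G_{e^+}$ containing $\sigma$. The projection $q=\alpha\alpha^*\le p_\sigma$ satisfies $P_e^\perp qP_e^\perp=\omega P_e^\perp p_\sigma$, with $1/d\le\omega\le1-1/d$. Since $(q-\omega p_\sigma)^2=(1-2\omega)q+\omega^2p_\sigma$, the element
$$u=\frac{q-\omega p_\sigma}{\sqrt{\omega(1-\omega)}}$$
is a switch. Moreover $\|u\|^2\le\max\{\omega/(1-\omega),(1-\omega)/\omega\}\le d$.\qed

\medskip

\noindent{\it Claim 2:} Let $e,e',\dots,f$ be a geodesic path, where possibly $e'=f$. Suppose that $(e,\sigma)$ does not split, and that $\sigma$ has a non-zero vector fixed by $G_e\cap G_f$. Then there are an irreducible representation $\sigma'$ of $G_{e'}$ with a non-zero vector fixed by $G_{e'}\cap G_f$, and a link from $(p_\sigma,W_e)$ to $(p_{\sigma'},W_{e'})$.

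\medskip

\noindent{\it Proof of Claim 2.} Put $H=G_{e^+}$. The representation $\tau=\Ind_{G_e}^H\sigma$ is irreducible, and $X_\tau$ is the orthogonal sum of the subspaces $\tau(h)X_\sigma$, $h\in H/G_e$. Let $r$ and $\alpha$ be given by Lemma \ref{lem:alpha} for $\bar e$ and $X_\sigma\subseteq X_\tau$. Since $r\tau(h)r^*=0$ for $h\notin G_e$, we have
$$\alpha\alpha^*=[H:G_e]\int_H\lambda(h)\otimes r\tau(h)r^*\,dh=p_\sigma .$$

Let $X'$ be the linear span of $\tau(G_{e'})X_\sigma$, and let $M=G_{e'}\cap G_f$. If $\zeta\in X_\sigma$ is the given fixed vector, then $\zeta'=\int_M\tau(m)\zeta\,dm$ is an $M$-fixed vector of $X'$. It is non-zero, because $r\zeta'=[M:M\cap G_e]^{-1}\zeta$. Decompose $X'$ into irreducible $G_{e'}$-subspaces, and let $X_{\sigma'}$ be one in which $\zeta'$ has a non-zero component. This component is fixed by $M$.

Let $r'$ and $\beta$ be the projection and the partial isometry given by Lemma \ref{lem:alpha} for $e'$ and $X_{\sigma'}\subseteq X_\tau$, and put $S=\beta\alpha^*$. Then $S^*S=p_\sigma$ and $SS^*=\beta\beta^*$. By Lemma \ref{lem:alpha}, it only remains to check that $P_{e'}SP_{\bar e}=0$. Up to a scalar, this operator is
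$$\int_HP_{e'}\lambda(h)P_{\bar e}\otimes r'\tau(h)r^*\,dh .$$
The first factor vanishes unless $h\bar e=e'$. For such an $h$ and any $k\in G_{e'}$ we have $hG_e\ne kG_e$, since $\bar e\ne e'$ implies $k\bar e\ne e'$. So $\tau(h)X_\sigma$ is orthogonal to $X'$, and the second factor vanishes.\qed

\medskip

Now let $(e,\sigma)$ be arbitrary. The group $G_e$ is profinite, so $\ker\sigma$ is open. By (T2) there is a geodesic ray $e=e_0,e_1,e_2,\dots$ converging to a free end. The compact groups $G_e\cap G_{e_n}$ decrease to $\{1\}$, so $G_e\cap G_{e_n}\subseteq\ker\sigma$ for some $n$. By (T2) again, there is an edge $f$ with $G_f\ne G_{f^+}$ and $W_f\subseteq W_{e_n}$. Then $G_e\cap G_f\subseteq\ker\sigma$.

Starting from $(e,\sigma)$, apply Claim 2 repeatedly along the geodesic from $e$ to $f$, and stop as soon as the pair obtained splits. This happens at $f$ at the latest. Indeed, an irreducible representation of $G_f$ with a non-zero $G_f$-fixed vector is trivial, and the trivial representation splits because $G_f\ne G_{f^+}$.

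If no step was needed, Claim 1 applies. Otherwise Lemma \ref{lem:link}(1) composes the links into a single link from $(p_\sigma,W_e)$ to the marked projection of a pair which splits. Claim 1 and one application of Lemma \ref{lem:link}(2) give the result.
\end{proof}

\begin{proposition}\label{prop:pK}
Assume that there is a free end. Let $K$ be a compact open subgroup fixing $o$, and let $e$ be an edge with $o\notin W_e$. Then $(p_K,KW_e)$ has a switch of norm at most $\sqrt d+2$.
\end{proposition}

\begin{proof}
Suppose first that $G_f=G_{f^+}$ for all edges $f$. Then all vertex stabilizers coincide, so they are trivial and $K=\{1\}$. By (T1) there is a hyperbolic element $g$ whose axis lies in $W_e$. The sets $g^nW_{\bar e}$, $n\in\Z$, project to distinct vertices of the axis, so they are pairwise disjoint. Hence $(\lambda(g)+\lambda(g)^*)/\sqrt2$ is a switch.

In the remaining case Proposition \ref{prop:types} applies. Put $L=K\cap G_e$. By the Peter--Weyl Theorem, $p_L$ is a finite orthogonal sum of minimal projections of $C^*(G_e)\subseteq A$. Each of them has the form $\gamma_j\gamma_j^*$, where
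$$\gamma_j=(\dim\sigma_j)^{1/2}(1\otimes\zeta_j^*)p_{\sigma_j}$$
for an irreducible representation $\sigma_j$ of $G_e$ and a unit vector $\zeta_j\in X_{\sigma_j}$. We have $\gamma_j^*\gamma_j=p_{\sigma_j}$, and $\gamma_j$ commutes with $P_e$. Let $u_j$ be the switch for $(p_{\sigma_j},W_e)$ given by Proposition \ref{prop:types}. The orthogonal sum $\sum_j\gamma_ju_j\gamma_j^*$ is a switch for $(p_L,W_e)$ of norm at most $\sqrt d+1$.

If $k\in K\setminus L$, then $e$ and $ke$ are distinct edges pointing away from $o$, at the same distance from $o$. So $kW_e\cap W_e=\emptyset$, and therefore $P_ep_KP_e=[K:L]^{-1}P_ep_L$. Also $p_K\le p_L$, and $P_ep_KP_{KW_e}^\perp=0$ because $p_K$ commutes with $P_{KW_e}$. Thus $p_K$ is a link from $(p_K,KW_e)$ to $(p_L,W_e)$, and Lemma \ref{lem:link}(2) concludes the proof.
\end{proof}

In the next lemma, $D_K$ acts on $p_K\calH$, and we identify $c\in B^K$ with $cp_K\in D_K$.

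\begin{lemma}\label{lem:enough}
Assume that there is a free end, and let $K$ be a compact open subgroup. Then $(D_K,\calD_K,E_K)$ has enough switches. If $o$ is chosen to be fixed by $K$, the projections $P_i$ can be taken of the form $P_{Y_i}p_K$, with the sets $Y_i$ disjoint from any given ball around $o$.
\end{lemma}

\begin{proof}
We may assume that $\calF$ consists of finitely many elements $p_Kb\lambda(g)p_K$. Let $Z$ be the union of $K$ and of the corresponding double cosets $KgK$. Since $Z$ is compact and $G$ is not, there are $h_1,\dots,h_N\in G$ with $h_jh_i^{-1}\notin Z$ for $i\ne j$. Let $\xi$ be a free end and put $\xi_i=h_i\xi$. For $z\in Z$, the equality $z\xi_i=\xi_j$ forces $i=j$ and $z=1$.

If $z\xi_i\ne\xi_j$, then $zW_{e_i}\cap W_{e_j}=\emptyset$ for all edges $e_i,e_j$ far enough along the rays from $o$ to $\xi_i$ and $\xi_j$. This persists when $z$ varies in a small neighbourhood. By compactness of $Z$ and of $Z\setminus K$, we can therefore choose edges $e_1,\dots,e_N$ on these rays, as far from $o$ as we wish, such that for $z\in Z$
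\begin{equation}\label{eq:disjoint}
zW_{e_i}\cap W_{e_j}=\emptyset\quad\text{unless $i=j$ and $z\in K$.}
\end{equation}
Put $Y_i=KW_{e_i}$, $P_i=P_{Y_i}p_K$ and $P=\sum_iP_i$. The $P_i$ are pairwise orthogonal and commute with $B^K$. By Proposition \ref{prop:pK}, they have switches in $A_K\subseteq D_K$ of norm at most $\sqrt d+2$.

Let $a=p_Kb\lambda(g)p_K\in\calF$. If $g\in K$, then $a=E_K(a)p_K$, and so $PaP=E_K(a)P$. If $g\notin K$, then $E_K(a)=0$, and $PaP=0$ because \eqref{eq:disjoint} gives $gY_i\cap Y_j=\emptyset$ for all $i,j$.
\end{proof}

\begin{theorem}\label{thm:pi}
Assume that there is a free end.
\begin{enumerate}
\item If $B$ has no non-trivial invariant closed ideals, then $B\rtimes_rG$ is simple. In particular $C^*_r(G)$ is simple.
\item If $G$ is not unimodular, then $C^*_r(G)$ is purely infinite.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $I$ be a non-zero closed ideal. For some $K$ there is a non-zero positive $a\in I\cap D_K$, and $c=E_K(a)$ is non-zero by Lemma \ref{lem:E}. The translates of $c$ generate the unital algebra $B$ as an ideal. Hence there are finitely many $g_j\in G$ and $b_j\in B$ such that $\sum_jb_j^*\theta_{g_j^{-1}}(c)b_j$ is invertible. After a small perturbation, we may assume that the $b_j$ are fixed by an open subgroup.

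Let $U$ be any compact open subgroup which fixes all the $b_j$ and is contained in all the $g_j^{-1}Kg_j$. Put
$$a'=\sum_jp_Ub_j^*\lambda(g_j)^*a\lambda(g_j)b_jp_U\in I\cap D_U .$$
We have $\lambda(g_j)b_jV_U=V_{g_jU}b_j$. Since $g_jU\subseteq Kg_j$, we also have $p_KV_{g_jU}=(\mu(U)/\mu(Kg_j))^{1/2}V_{Kg_j}$. So Lemma \ref{lem:E} gives
$$E_U(a')=\sum_j\frac{\mu(U)}{\mu(Kg_j)}\,b_j^*\theta_{g_j^{-1}}(c)b_j,$$
which is invertible. By Lemma \ref{lem:enough} and Theorem \ref{thm:criterion}(1), $p_U\in I$. This holds for all small $U$, so $I$ contains an approximate unit.

\smallskip

(2) Take $B=\C$ and fix $K$. Write $m(g)=[K:K\cap gKg^{-1}]$, and put $v=m(g)^{1/2}p_K\lambda(g)p_K$. Then
$$\phi_K(v^*v)=m(g)\int_K1_K(g^{-1}kg)\,dk=1,$$
and in the same way
$$\phi_K(vv^*)=\frac{m(g)}{m(g^{-1})}=\frac{\mu(K)}{\mu(gKg^{-1})}=\Delta(g).$$
As $G$ is not unimodular, $\Delta(g)$ can be made arbitrarily small. If $\Delta(g)<1$, then $g\notin K$ and $\phi_K(v)=0$. By Lemma \ref{lem:enough} and Theorem \ref{thm:criterion}(2), $A_K$ is purely infinite. It is a non-zero corner of the simple C*-algebra $A$, so $A$ is purely infinite as well.
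\end{proof}

\section{The unimodular case}\label{sect:unimodular}

Let $D\ne\C$ be a unital C*-algebra with a faithful state $\phi$. Following Robert \cite{Robert}, $(D,\phi)$ is \emph{selfless} if the diagonal embedding of $D$ in some ultrapower $D^{\mathcal U}$ extends to a state-preserving embedding of a reduced free product $(D,\phi)*(C,\psi)$, with $C\ne\C$. We will use two known results.

\begin{theorem}\label{thm:selfless}
Let $1\in D\subseteq\mathbb B(H)$ be a C*-algebra, and let $\phi$ be a vector state which is faithful on $D$.
\begin{enumerate}
\item {\rm (Ozawa \cite{Ozawa})} Suppose that there is a bounded sequence $(\ell_N)$ in $\mathbb B(H)$ such that $\ell_N^*\to0$ strongly, the distance from $\ell_N+\ell_N^*$ to $D$ tends to $0$, and $\|\ell_N^*a\ell_N-\phi(a)1\|\to0$ for all $a\in D$. Then $(D,\phi)$ is selfless.
\item {\rm (Robert \cite{Robert})} If $(D,\phi)$ is selfless and $\phi$ is a trace, then $D$ has stable rank one and strict comparison, and $\phi$ is its only tracial state.
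\end{enumerate}
\end{theorem}

We have stated (1) in terms of sequences. In $\mathbb B(H)^{\mathcal U}$, the algebra $D$ and the isometry $\ell=(\ell_N)$ satisfy the universal relations of the reduced free product of $D$ with the Toeplitz algebra, taken with its vacuum state. The resulting homomorphism preserves the states because $\ell_N^*\to0$ strongly, and so it is injective. It sends $D*C^*(1,\ell+\ell^*)$ into $D^{\mathcal U}$.

\begin{proposition}\label{prop:selfless}
Assume that there is a free end. Then $(A_K,\phi_K)$ is selfless for every compact open subgroup $K$.
\end{proposition}

\begin{proof}
Take $B=\C$, and let $\calF_1\subseteq\calF_2\subseteq\cdots$ be finite subsets of $\calD_K$ whose union is dense in $A_K$. Apply Lemma \ref{lem:enough} to $\calF_N$ and $N$, with the sets $Y_i$ outside the ball of radius $N$ around $o$, and put
$$\ell_N=N^{-1/2}\sum_iu_iP_i^\perp .$$
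With $P=\sum_iP_i$, we have $\ell_N=P\ell_N$ and $\ell_N^*\ell_N=1-P/N$. Thus $\ell_N^*a\ell_N=\phi_K(a)(1-P/N)$ for $a\in\calF_N$, and so $\ell_N^*a\ell_N\to\phi_K(a)1$ for all $a\in A_K$. The projections $P$ tend to $0$ strongly as $N\to\infty$, hence so do the $\ell_N^*$. Finally $u_i=u_iP_i^\perp+P_i^\perp u_i+P_iu_iP_i$, which gives
$$\Big\|\ell_N+\ell_N^*-N^{-1/2}\sum_iu_i\Big\|\le(\sqrt d+2)N^{-1/2}.$$
So Theorem \ref{thm:selfless}(1) applies.
\end{proof}

We now have all that is needed for the main theorem.

\medskip

\noindent{\it Proof of Theorem \ref{thm:main}.}
(ii)$\implies$(i). By (T2), $\partial T$ is a $G$-boundary and the orbit of a free end is dense in it. Apply Theorem \ref{thm:CLM}.

\smallskip

(i)$\implies$(ii). Suppose that there is no free end, and take $sU$ as in Lemma \ref{lem:Baire}. By minimality, finitely many translates $g_jF(sU)$ cover $\partial T$. The compact set $\bigcup_jg_jsUg_j^{-1}$ does not contain $1$, and it meets the stabilizer of every end. So these stabilizers are confined. By (T3) and Theorem \ref{thm:CLM}, (i) fails.

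\smallskip

(ii)$\implies$(iii) is Theorem \ref{thm:pi}(1), and (iii)$\implies$(iv) follows from (T2).

\smallskip

(iv)$\implies$(ii). Suppose that (iv) holds and that there is no free end. Take $sU$ as in Lemma \ref{lem:Baire}, a non-empty clopen set $O\subseteq F(sU)$, and $\xi\in O$. Consider the quasi-regular representation of $G$ associated to $G_\xi$. It acts by left translations on the completion of the space of continuous functions $\psi$ on $G$ which are compactly supported modulo $G_\xi$ and satisfy
$$\psi(xh)=\chi(h)\psi(x)\qquad(h\in G_\xi).$$
Here $\chi$ is a positive character of $G_\xi$ determined by the modular functions. Let $f\in C(\partial T)$ act by multiplication by $x\mapsto f(x\xi)$. Since $G_\xi$ is amenable, this covariant pair is weakly contained in the regular one induced from evaluation at $\xi$. It therefore defines a representation $\pi$ of $C(\partial T)\rtimes_rG$, which is faithful by (iv).

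Put $a=p_U1_O\lambda(s)p_U$, and let $\psi$ be left $U$-invariant. If $x\xi\in O$, there is $k\in U$ with $sk\in G_{x\xi}$, and then
$$\psi(s^{-1}x)=\psi((sk)^{-1}x)=\chi(x^{-1}(sk)^{-1}x)\,\psi(x).$$
Hence $\langle\pi(a)\psi,\psi\rangle\ge0$, with strict inequality if $\psi(1)\ne0$. So $a$ is positive and non-zero. But $E_U(a)=0$ because $s\notin U$, and this contradicts Lemma \ref{lem:E}.

\smallskip

Assume now that (i)--(iv) hold. Simplicity of $A$ and part (a) are contained in Theorem \ref{thm:pi}. If $G$ is unimodular, then $\phi_K$ is a trace. By Proposition \ref{prop:selfless} and Theorem \ref{thm:selfless}(2), $A_K$ has a unique tracial state, strict comparison and stable rank one. Since $A_K$ is a full corner of the separable C*-algebra $A$, the two are stably isomorphic, and $A$ has stable rank one. \qed

\medskip

\noindent{\it Proof of Corollary \ref{cor:proper}.}
By Theorem \ref{thm:CLM}, $G$ has no non-trivial amenable closed normal subgroup. A group which acts properly on a locally finite tree and stabilizes a vertex, an edge, an end or a pair of ends is amenable \cite{Nebbia}. So $G$ stabilizes none of these. By \cite{Tits}, it has a minimal invariant subtree $T$, and $T$ has at least three ends. The action on $T$ is proper, so its kernel is compact, and therefore trivial. Thus $G$ is a tree group on $T$, and Theorem \ref{thm:main} applies. \qed

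\section{Some remarks on free ends}\label{sect:remarks}

The \emph{quasi-centre} of $G$ is the normal subgroup formed by the elements with open centralizer. It is non-trivial whenever $G$ has a non-trivial discrete normal subgroup, or an open subgroup with non-trivial centre.

\begin{proposition}\label{prop:QZ}
A tree group with non-trivial quasi-centre has a free end.
\end{proposition}

\begin{proof}
We first show that if $Z\subseteq G$ is compact and open, and $F(Z)$ has non-empty interior, then $F(Z)=\partial T$.

By (T1) there is a hyperbolic element $t$ with open centralizer, whose attracting end $\xi_+$ lies in the interior of $F(Z)$. The centralizer fixes $\xi_+$, so $G_{\xi_+}$ is open. Let $M=G_x\cap G_{\xi_+}$, where $x$ is a vertex on the axis of $t$. Then $M$ is compact and open, and $M\subseteq tMt^{-1}$. Since $t$ centralizes a compact open subgroup, $\Delta(t)=1$, and so $M=tMt^{-1}$. It follows that $M=\bigcup_nt^nMt^{-n}$ contains all the elliptic elements of $G_{\xi_+}$.

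Let $V$ be the centralizer of $t$ in $M$, and let $g_1,\dots,g_l$ represent the cosets in $M/V$. For some $k\ge1$ we have $t^kg_it^{-k}=g_iv_i$ with $v_i\in V$, for all $i$. Then $t^{km}g_ivt^{-km}=g_iv_i^mv$ for $v\in V$ and $m\in\Z$. As $V$ is profinite, the clopen set $Z\cap M$ is invariant under conjugation by some positive power of $t$. Replacing $t$ by this power, we assume that it is invariant under conjugation by $t$.

Let $\eta$ be an end not fixed by $t$, so that $t^n\eta\to\xi_+$. The closed set $F(Z\setminus G_{\xi_+})$ does not contain $\xi_+$. So for large $n$ there is $z_n\in Z$ fixing both $t^n\eta$ and $\xi_+$. If $z_n$ is hyperbolic, its axis is the line joining these two ends, whose distance to $x$ tends to infinity. But the distance from $x$ to $z_nx$ is bounded. Thus for large $n$ the element $z_n$ is elliptic and lies in $Z\cap M$. Then $t^{-n}z_nt^n\in Z\cap G_\eta$, so $\eta\in F(Z)$. Since $F(Z)$ is closed, $F(Z)=\partial T$.

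Now suppose that there is no free end. By Lemma \ref{lem:Baire} and the above, $F(Z_0)=\partial T$ for a coset $Z_0=sU$ not containing $1$. Split $Z_0$ into finitely many cosets of a smaller open subgroup. For one of them, say $Z_1$, the set $F(Z_1)$ has non-empty interior, and so $F(Z_1)=\partial T$. Continuing in this way, we get cosets $Z_n$ decreasing to a single element $g\ne1$, each of which meets every $G_\eta$. Then $g$ fixes all the ends, contradicting (T2).
\end{proof}

The following example is the counterpart of the algebras of type $(m,n)$ in \cite{Ara}. Its simplicity is due to Mukohara \cite{Mukohara}.

\begin{corollary}\label{cor:BS}
Let $2\le m<n$, and let $G$ be the closure of the image of $BS(m,n)=\langle a,t\mid ta^mt^{-1}=a^n\rangle$ in the automorphism group of its Bass--Serre tree. Then $C^*_r(G)$ is purely infinite and simple.
\end{corollary}

\begin{proof}
The tree is regular of degree $m+n$, and $G$ is a tree group on it. The closure of $\langle a\rangle$ is a vertex stabilizer, and hence a non-trivial open abelian subgroup. So Proposition \ref{prop:QZ} applies. The stabilizer of an edge has indices $m$ and $n$ in the stabilizers of its two vertices, and these are conjugate. Hence $G$ is not unimodular, and Theorem \ref{thm:main}(a) gives the result.
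\end{proof}

\begin{remark}
Faithfulness of the action on $\partial T$ is not enough for C*-simplicity. The following argument is that of \cite{HO,LB} for discrete groups. Suppose that $s_1\ne1$ fixes a half-tree $W_e$ pointwise. By (T2), a conjugate $s_2$ of $s_1$ fixes $W_{\bar e}$ pointwise. The elements $s_1,s_2$ commute, and $1,s_1,s_2,s_1s_2$ are distinct. So $(1-\lambda(s_1))(1-\lambda(s_2))$ is a non-zero multiplier of $C^*_r(G)$. It vanishes in the quasi-regular representation used in the proof of Theorem \ref{thm:main}, because each factor annihilates the functions supported over one of the two halves of $\partial T$. Hence $G$ is not C*-simple.

Thus C*-simplicity is equivalent to conditions (i)--(iv) for every tree group which has either a non-trivial quasi-centre or a non-trivial element fixing a half-tree. For the other tree groups, Theorem \ref{thm:main} shows that these conditions are sufficient, and we leave open whether they are necessary.
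\end{remark}

\end{document}
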